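\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\E}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UR}{U_{\mathcal R}}
\newcommand{\UC}{U_{\mathcal C}}
\newcommand{\BV}{\mathrm{BV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Revivals and fractals for the Airy equation]{Revivals and fractals: the Airy equation with arbitrary self-adjoint boundary conditions}
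\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the solution of the Airy equation on an interval for every self-adjoint choice of boundary conditions. The conditions determine a phase $\theta$, and a cusp revival occurs at a time $t\neq0$ exactly when $\pi^2t$ and $\theta/\pi$ are both rational. The revival formula holds for all $L^2$ data, up to the endpoints, with a remainder in $H^1$. For data of bounded variation with a jump, we prove that the graph has upper box dimension exactly $\frac32$ whenever $\pi^2t$ is irrational and not a Liouville number. For the Dirichlet-type problem of Boulton, Farmakis, Pelloni and Smith, the lower box dimension at such a time is $\frac32$ if and only if the irrationality exponent of $\pi^2t$ is at most $3$, while at a residual set of times the solution is unbounded on every interval. The exact dimension appears to be new even for the periodic Airy and KdV equations, where it was known to lie in $[\frac32,\frac74]$.
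\end{abstract}

\maketitle

\section{Introduction}

A periodic dispersive equation started from a step function has two very different regimes. At the so-called \emph{rational times} the solution is a finite combination of translates of the datum. At almost all other times it is continuous and its graph is a fractal. These regimes make up the \emph{Talbot effect}, and they are known as \textbf{\emph{revival}} and \textbf{\emph{fractalisation}}. See \cite{BK,Olver,Osk} and the monograph \cite{ETbook}.

Boulton, Farmakis, Pelloni and Smith \cite{BFPS} found that a form of the first regime survives in the non-periodic problem
\begin{equation}\label{A}\tag{A}
\begin{aligned}
&u_t+u_{xxx}=0,\qquad u(x,0)=u_0(x),\qquad x\in(0,1),\\
&u(0,t)=u(1,t)=0,\qquad u_x(1,t)=u_x(0,t).
\end{aligned}
\end{equation}
Their main theorem concerns real, piecewise Lipschitz $u_0$ and rational $\pi^2t$. It expresses the solution through finitely many translates of a modulated copy of $u_0$ and of its periodic Hilbert transform, plus a function continuous in the open interval. Jumps therefore return as jumps and logarithmic cusps, an effect they call \textbf{\emph{weak cusp revival}}. They prove a similar theorem for the Schr\"odinger equation with a dislocation at $b\in(0,1)$,
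\begin{equation}\label{D}\tag{D}
u_t=i\partial_x\big(\operatorname{sgn}(x-b)\,\partial_xu\big),\qquad u(0,t)=u(1,t)=0,\qquad u(x,0)=u_0(x).
\end{equation}
For both problems, fractalisation is observed there only numerically. Further Dirichlet-type conditions for the Airy equation are studied in \cite{PS}. For quasi-periodic conditions, revivals are known to depend on the rationality of the boundary phase, \cite{BFP,Far}.

Fractalisation is well understood when the dispersion is quadratic. Rodnianski \cite{Rod} proved that the graph has upper box dimension $\frac32$ at almost every time for the periodic Schr\"odinger equation. The same is now known for the linear and nonlinear Benjamin--Ono equations, \cite{BMP,Chen,BP}. The upper bound in these results comes from H\"older continuity of every order below $\frac12$, which is not available for cubic dispersion. For the periodic Airy and KdV equations, Chousionis, Erdo\u{g}an and Tzirakis \cite{CET} placed the dimension in $[\frac54,\frac74]$, and Erdo\u{g}an and Shakan \cite[Theorem~1.4]{ES} raised the lower bound to $\frac32$. We know of no later improvement.

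\smallskip

The results of this paper, stated in Section~\ref{sec:results}, are as follows.
\begin{enumerate}[a)]
\item The revival theorem of \cite{BFPS} extends from \eqref{A} to all self-adjoint boundary conditions and all $L^2$ data, with a remainder in $H^1(0,1)$. We identify exactly the conditions and times at which the revival occurs.
\item At every other time, outside a Liouville set, a datum of bounded variation with a jump produces a graph of upper box dimension $\frac32$ on every subinterval. This closes the gap $[\frac32,\frac74]$ in the periodic case.
\item For \eqref{A} we find the sharp Diophantine condition under which the upper and lower box dimensions agree, and we show that the Liouville times have to be excluded.
\end{enumerate}

The observation behind b) is that the optimal H\"older exponent is not needed. By the large sieve, each dyadic block of the solution contributes only $O(N^{1/2})$ to the sum of the oscillations at scale $1/N$. H\"older continuity of \emph{any} positive order then leaves only $O(\log N)$ blocks to be counted.

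Several tools are borrowed. The large sieve was used to bound the dimension of Fourier series with gaps by Chamizo and C\'ordoba \cite{CC}. Lower bounds by interpolation between $L^1$ and $L^4$ appear in \cite{CC,ES}, and the link between $L^1$ smoothness and dimension in \cite{DJ}. Wiener's theorem and the local distribution of the energy of dyadic blocks are used for the Schr\"odinger equation, at almost every time, in \cite{Ataei}. Our spectral analysis follows the classical method of Birkhoff, \cite{Naimark}.

\section{Statement of results}\label{sec:results}

\subsection*{Revivals for the Airy equation}
Let $A\phi=i\phi'''$ on $(0,1)$, with any three boundary conditions which make $A$ self-adjoint. The corresponding solution of the Airy equation is $u(\cdot,t)=\re^{itA}u_0$. By Lemma~\ref{lem:normal}, one condition can be taken to be
\[
\phi'(1)=w\phi'(0)+\cdots,\qquad |w|=1,
\]
and the other two to be of one of the types below. The dots stand for boundary values of derivatives of lower order, and $|a_0|^2+|a_1|^2=1$. The last column defines the \emph{phase} $\theta\in(-\pi,\pi]$ of $A$.
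\[
\begin{array}{lll}
\text{(I)}&\phi(0)=\phi(1)=0,&\re^{i\theta}=w\re^{-i\pi/3};\\[3pt]
\text{(II)}&\phi''(0)=\cdots,\quad \phi''(1)=\cdots,&\re^{i\theta}=w\re^{i\pi/3};\\[3pt]
\text{(III)}&a_0\phi(1)=a_1\phi(0),\quad \bar a_1\phi''(1)=\bar a_0\phi''(0)+\cdots,\quad&
\re^{i\theta}=\dfrac{w+\bar a_0a_1}{1+wa_0\bar a_1}.
\end{array}
\]
Problem \eqref{A} is of type (I) with $\theta=-\frac\pi3$. The periodic problem is of type (III) with $\theta=0$.

Write $\E(z)=\re^{2\pi iz}$ and $\alpha=\E(\frac13)$. The three maps
\[
\zeta_0(x)=x,\qquad \zeta_1(x)=\alpha x,\qquad \zeta_2(x)=1+\bar\alpha(x-1)
\]
send $[0,1]$ into the closed upper half-plane. In Section~\ref{sec:rev} we attach to $A$ constants $b_0=1$, $b_1,b_2\in\C$ and $g_0,g_1\in\R$, by a finite algebraic computation. For type (I), $b_1=b_2=-1$ and $g_0=g_1=0$. Set
\[
\kappa_n=2\pi n+\theta,\qquad \Lambda_n=\kappa_n^3+g_1\kappa_n+g_0,\qquad
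\psi_n(x)=\sum_{r=0}^2b_r\re^{i\kappa_n\zeta_r(x)}.
\]
These quantities describe the positive spectrum. For the negative spectrum we use the \emph{conjugate problem}, which has datum $\overline{u_0}$ and the complex conjugate boundary conditions. A superscript $-$ refers to the conjugate problem, and a superscript $+$, usually omitted, to the original one. The table shows that
\begin{equation}\label{thetapm}
\theta^++\theta^-\in\tfrac{2\pi}3\Z.
\end{equation}
We call $t$ \emph{resonant} if $t=0$, or if $\pi^2t$ and $\theta/\pi$ are both rational. Finally, let
\[
\tau=4\pi^2t,\qquad\sigma=6\pi\theta t,\qquad s=(3\theta^2+g_1)t .
\]

\begin{theorem}\label{thm:rev}
Let $u_0\in L^2(0,1)$. For all $t\in\R$,
\[
u=\UR^++\overline{\UR^-}+\UC,\qquad \|\UC(\cdot,t)\|_{H^1(0,1)}\le C_A(1+|t|)\|u_0\|_2,
\]
where
\[
\UR(x,t)=\sum_{n=1}^\infty\widetilde{u_0}(n)\re^{i\Lambda_nt}\psi_n(x),\qquad \widetilde{u_0}(n)=\int_0^1u_0\overline{\psi_n}\dd y.
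\]
If $t$ is resonant and $q$ is a common denominator of $\tau$ and $\sigma$, then
\begin{equation}\label{revival}
\UR(x,t)=\re^{i\Lambda_0t}\sum_{r=0}^2b_r\re^{i\theta\zeta_r(x)}\sum_{k=0}^{q-1}d_k\,[\mathcal SG]\Big(\zeta_r(x)+s-\frac kq\Big).
\end{equation}
Here $d_k=\frac1q\sum_{m=0}^{q-1}\E(\tau m^3+\sigma m^2+mk/q)$,
\begin{equation}\label{G}
G(x)=\re^{-i\theta x}u_0(x)+\sum_{r=1}^2\bar b_r\int_0^1\frac{\re^{-i\theta\overline{\zeta_r(y)}}\,u_0(y)}{\E(\overline{\zeta_r(y)}-x)-1}\dd y,\qquad x\in(0,1),
\end{equation}
and $\mathcal SG$ is the holomorphic extension to the upper half-plane of the periodic function $\frac12(G-\widehat G(0)+i\mathcal HG)$, with $\mathcal H$ the periodic Hilbert transform.
\end{theorem}

The integrals in \eqref{G} are real analytic in $(0,1)$, so $G$ has the same interior singularities as $u_0$. The term $r=0$ in \eqref{revival} carries the jumps and cusps. The terms $r=1,2$ are boundary layers, analytic in $(0,1)$, and they make the remainder continuous up to the endpoints. Remark~\ref{rem:recover} recovers \cite[Theorem~2.1]{BFPS}. If the boundary conditions are real, then $\theta^+=\theta^-\in\frac\pi3\Z$ by \eqref{thetapm}. Hence every real self-adjoint problem has revivals whenever $\pi^2t\in\Q$.

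\subsection*{Fractalisation for the Airy equation}
To a non-resonant time we associate a degree $d$ and an irrational number $\xi$,
\[
(d,\xi)=\begin{cases}(3,\tau)&\text{if }\pi^2t\notin\Q,\\ (2,\sigma)&\text{if }\pi^2t\in\Q.\end{cases}
\]
Let $\mu\in[2,\infty]$ be the irrationality exponent of $\xi$. It equals that of $\pi^2t$ if $d=3$, and that of $\theta/\pi$ if $d=2$. Put
\[
\rho=\min\Big\{1,\frac{d-1}{\mu-1}\Big\}.
\]

We call $u_0\in\BV[0,1]$ \emph{singular} if it has a jump in $(0,1)$, or if its one-sided limits at the endpoints violate a boundary condition of order zero. For a closed interval $I$, let $\Gamma_I$ be the union of the graphs of $\Re u(\cdot,t)$ and $\Im u(\cdot,t)$ over $I$. Let $\omega_I$ be the $L^1$ modulus of continuity on $I$; see Appendix~\ref{app:notation}.

\begin{theorem}\label{thm:frac}
Let $u_0\in\BV[0,1]$ be singular and let $t$ be non-resonant. If $d=2$, assume that $u_0$ has finitely many jumps. Let $I\subset[0,1]$ be a closed interval of positive length.
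\begin{enumerate}[a)]
\item For every $\gamma>\frac12$, $\limsup_{h\to0}h^{-\gamma}\omega_I(u(\cdot,t),h)=\infty$.
\item If $\mu<\infty$, then $u(\cdot,t)\in C^\gamma(I)$ for all $\gamma<\rho/4$, and $\overline{\dim}_B\Gamma_I=\frac32$.
\item If $\mu\le d$, then also $\underline{\dim}_B\Gamma_I=\frac32$.
\item If $d<\mu<\infty$, and either $d=2$ or $\theta/\pi\in\Q$, then $\underline{\dim}_B\Gamma_I<\frac32$.
\end{enumerate}
\end{theorem}

Almost every time has $d=3$ and $\mu=2$, so the box dimension exists and equals $\frac32$ for almost every $t$. The times with $\pi^2t$ Liouville, which b) leaves out, form a set of Hausdorff dimension zero. Part a) needs no Diophantine hypothesis, and it rules out a revival at every non-resonant time; see Proposition~\ref{prop:iff}. We do not determine the Hausdorff dimension of $\Gamma_I$, nor the value of $\underline{\dim}_B\Gamma_I$ when $\mu>d$.

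In the periodic problem, data of bounded variation give a continuous solution at every irrational time, by a theorem of Oskolkov \cite{Osk}. This fails for \eqref{A}, so the hypothesis in b) cannot be dropped.

\begin{theorem}\label{thm:unb}
Let $u_0$ be real, piecewise Lipschitz and singular for \eqref{A}. There is a dense $G_\delta$ set of times at which the solution of \eqref{A} is essentially unbounded on every subinterval of $(0,1)$.
\end{theorem}

\subsection*{The dislocated Schr\"odinger equation}
The same method confirms the fractalisation observed in \cite{BFPS} for \eqref{D}. We state it for $(0,b)$; the interval $(b,1)$ follows by reflection.

\begin{theorem}\label{thm:dis}
Let $u_0\in\BV[0,1]$ have finitely many jumps, at least one of them in $(0,b)$. Let $d=2$ and suppose that $\xi=\pi t/(2b^2)$ is irrational. Then the solution of \eqref{D} satisfies a)--d) of Theorem~\ref{thm:frac} on every closed interval $I\subset(0,b)$ of positive length.
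\end{theorem}

Sections~\ref{sec:rev}--\ref{sec:other} contain the proofs. In Section~\ref{sec:final} we characterise the revival times, and we treat the KdV equation and dispersion of higher degree. Appendix~\ref{app:notation} collects notation and classical facts. Appendix~\ref{app:op} gives the normal form of the boundary conditions.

\section{Proof of Theorem~\ref{thm:rev}}\label{sec:rev}

Let $L_j\subset\C^2$ be the set of pairs $(\phi^{(j)}(0),\phi^{(j)}(1))$ which satisfy the boundary conditions of order $j$, once the lower order terms are deleted. We begin with the algebraic problem that defines $b_1$ and $b_2$.

\begin{lemma}\label{lem:alg}
The conditions
\[
v_j:=\big(1+\alpha^jb_1,\;z+\bar\alpha^jzb_2\big)\in L_j,\qquad j=0,1,2,
\]
form a non-singular linear system for $(z,b_1,zb_2)$, whose solution has $z=\re^{i\theta}$. Moreover, $v_2^+$ and $\overline{v_2^-}$ span $L_2$.
\end{lemma}

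\begin{proof}
The condition for $j=1$ is $z+\bar\alpha zb_2=w(1+\alpha b_1)$. For type (I), the other two give $b_1=-1$ and $zb_2=-z$, so $z(1-\bar\alpha)=w(1-\alpha)$. For type (II), they give $b_1=-\alpha$ and $zb_2=-\bar\alpha z$, so $z(1-\alpha)=w(1-\bar\alpha)$. For type (III) the system is
\[
\begin{pmatrix}a_0&-a_1&a_0\\1&-w\alpha&\bar\alpha\\ \bar a_1&-\bar a_0\bar\alpha&\bar a_1\alpha\end{pmatrix}
\begin{pmatrix}z\\b_1\\zb_2\end{pmatrix}=\begin{pmatrix}a_1\\w\\ \bar a_0\end{pmatrix}.
\]
Its determinant is $\alpha(1-\alpha)(1+wa_0\bar a_1)$, which is non-zero because $|a_0a_1|\le\frac12$. The numerator for $z$ in Cramer's rule is $\alpha(1-\alpha)(w+\bar a_0a_1)$. In all three cases $z=\re^{i\theta}$.

Both $v_2^+$ and $\overline{v_2^-}$ lie in $L_2$. For type (I) they are non-zero multiples of $(1,w\bar\alpha)$ and $(1,w\alpha)$, so they span $\C^2$. For type (II), $L_2=\{0\}$. For type (III), $L_0$ and $L_2$ are lines. If $v_2^+=0$, then $(z,b_1,zb_2)$ solves the system of type (II), so $v_0^+=(1-\alpha)(1,w\alpha)$ lies in $L_0$. Likewise, $v_2^-=0$ implies $(1,w\bar\alpha)\in L_0$. The line $L_0$ cannot contain both vectors.
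\end{proof}

\begin{prop}\label{prop:spec}
There are $g_0,g_1\in\R$ with the following property. With finitely many exceptions, the positive eigenvalues of $A$ are simple and can be labelled $\lambda_n=k_n^3$, $n\ge n_0$, where
\[
k_n=\kappa_n+O(n^{-1}),\qquad\lambda_n=\Lambda_n+O(n^{-1}).
\]
The corresponding eigenfunctions are
\[
\phi_n(x)=\re^{ik_nx}+b_{1,n}\re^{i\alpha k_nx}+\re^{i\theta}b_{2,n}\re^{i\bar\alpha k_n(x-1)},\qquad b_{r,n}=b_r+O(n^{-1}).
\]
\end{prop}

\begin{proof}
Let $\Re k$ be large and $|\Im k|\le1$. The solutions of $i\phi'''=k^3\phi$ are $\phi=c_0\re^{ikx}+c_1\re^{i\alpha kx}+c_2\re^{i\bar\alpha k(x-1)}$. Up to exponentially small changes in the coefficients of the $c_r$,
\[
(ik)^{-j}\big(\phi^{(j)}(0),\phi^{(j)}(1)\big)=\big(c_0+\alpha^jc_1,\;c_0\re^{ik}+\bar\alpha^jc_2\big).
\]
Divide each boundary condition of order $j$ by $(ik)^j$. We obtain a linear system for $(c_0,c_1,c_2)$ with matrix
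\begin{equation}\label{matrix}
\big(\re^{ik}m_1-m_0,\;m_2,\;m_3\big)+O(\re^{-c|k|}),
\end{equation}
where the columns $m_j$ are polynomials in $1/k$. At $1/k=0$, the system $zm_1+b_1m_2+zb_2m_3=m_0$ is that of Lemma~\ref{lem:alg}. Hence $\det(m_1,m_2,m_3)$ does not vanish there, and
\[
\frac{\det(m_0,m_2,m_3)}{\det(m_1,m_2,m_3)}=\re^{i\theta+ih(1/k)}
\]
with $h$ holomorphic near $0$ and $h(0)=0$. Define $g_1,g_0$ by $3h(y)=g_1y+g_0y^2+O(y^3)$. For type (I) the $m_j$ are constant, so $h=0$.

It follows that $k^3$ is an eigenvalue if and only if
\[
\re^{ik}=\re^{i\theta+ih(1/k)}+O(\re^{-c|k|}),
\]
where the error term is holomorphic. By Rouch\'e's theorem, for large $n$ this equation has exactly one root $k_n$ with $|\Re k_n-\kappa_n|\le\pi$ and $|\Im k_n|\le1$. This root is real, because $k_n^3$ is. Taking logarithms gives first $k_n=\kappa_n+O(n^{-1})$, and then
\[
k_n=\kappa_n+\frac{g_1}{3\kappa_n}+\frac{g_0}{3\kappa_n^2}+O(n^{-3}).
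\]
Thus $g_0$ and $g_1$ are real, and $k_n^3=\Lambda_n+O(n^{-1})$.

At $k=k_n$, the matrix \eqref{matrix} is within $O(n^{-1})$ of a fixed matrix which has independent last two columns and annihilates $(1,b_1,\re^{i\theta}b_2)$. So its kernel is spanned by a vector with first entry $1$, within $O(n^{-1})$ of this one.
\end{proof}

Call a sequence of functions on $(0,1)$ \emph{admissible} if it has the form
\[
f_n(x)=(\beta_n+\beta_n'x)\re^{i\kappa_nx}+O\big(n^{-1}+\re^{-cnx}+\re^{-cn(1-x)}\big)
\]
uniformly in $x$, with $c>0$ and bounded constants $\beta_n,\beta_n'$.

\begin{lemma}\label{lem:bessel}
If $(f_n)$ is admissible, then $\|\sum s_nf_n\|_2\lesssim\|(s_n)\|_{\ell^2}$ and $\sum|\langle f,f_n\rangle|^2\lesssim\|f\|_2^2$. The following sequences are admissible:
\[
\psi_n,\qquad n^{-1}\psi_n',\qquad n(\phi_n-\psi_n),\qquad(\phi_n-\psi_n)'.
\]
\end{lemma}

\begin{proof}
The functions $\re^{i\kappa_nx}$ are orthonormal, and $\sum|s_n|/n\lesssim\|(s_n)\|_{\ell^2}$. By Hilbert's inequality,
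\[
\Big\|\sum|s_n|\re^{-cnx}\Big\|_2^2\le\sum_{m,n}\frac{|s_m||s_n|}{c(m+n)}\lesssim\|(s_n)\|_{\ell^2}^2.
\]
This proves the first bound, and the second is its dual. The last claim follows from Proposition~\ref{prop:spec} and the expansion
\[
\re^{ik_nx}-\re^{i\kappa_nx}=i(k_n-\kappa_n)x\re^{i\kappa_nx}+O(n^{-2}).
\]
Indeed, the remaining terms of $\phi_n-\psi_n$ are $O(n^{-1}\re^{-cnx}+n^{-1}\re^{-cn(1-x)})$, and their derivatives are at most a constant times $n$ larger.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
\underline{Step 1}: the remainder. The function $\bar u$ solves the conjugate problem, and conjugation maps the negative spectral subspace of $A$ onto the positive one of $A^-$. Any finite number of terms can be absorbed in $\UC$. So it suffices to compare $\UR$ with
\[
\sum_{n\ge n_0}c_n\phi_n,\qquad c_n=\|\phi_n\|_2^{-2}\langle u_0,\phi_n\rangle\re^{i\lambda_nt}.
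\]
Let $\tilde c_n=\widetilde{u_0}(n)\re^{i\Lambda_nt}$. We have $\|\phi_n\|_2^{2}=1+O(n^{-1})$ and $|\re^{i\lambda_nt}-\re^{i\Lambda_nt}|\lesssim|t|/n$. By Lemma~\ref{lem:bessel}, the sequences $c_n$ and $n(c_n-\tilde c_n)$ have $\ell^2$ norm at most $C_A(1+|t|)\|u_0\|_2$. Now write
\[
\sum(c_n\phi_n-\tilde c_n\psi_n)=\sum c_n(\phi_n-\psi_n)+\sum(c_n-\tilde c_n)\psi_n .
\]
Lemma~\ref{lem:bessel} bounds both series, and their derivatives, in $L^2(0,1)$.

\underline{Step 2}: the revival formula. For $r=1,2$, the sequence $\langle u_0,\re^{i\kappa_n\zeta_r}\rangle$ is in $\ell^2$ by Lemma~\ref{lem:bessel}. For $x\in(0,1)$ and $\eps>0$, summing a geometric series gives
\[
\sum_{n\ge1}\langle u_0,\re^{i\kappa_n\zeta_r}\rangle\,\E(n(x+i\eps))=\int_0^1\frac{\re^{-i\theta\overline{\zeta_r(y)}}u_0(y)}{\E(\overline{\zeta_r(y)}-x-i\eps)-1}\dd y.
\]
The only real value of $\zeta_r$ is an integer, so the denominator stays away from zero as $\eps\to0$. Hence $G\in L^2(0,1)$ and $\widehat G(n)=\widetilde{u_0}(n)$ for $n\ge1$. That is, $\mathcal SG(\zeta)=\sum_{n\ge1}\widetilde{u_0}(n)\E(n\zeta)$. Expanding $\Lambda_n$ in powers of $n$,
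\begin{equation}\label{phase}
\re^{i\Lambda_nt}=\re^{i\Lambda_0t}\,\E(\tau n^3+\sigma n^2+sn).
\end{equation}
At a resonant time, $\E(\tau n^3+\sigma n^2)$ has period $q$, so it equals $\sum_kd_k\E(-nk/q)$. Substitution in the series for $\UR$ gives \eqref{revival}.
\end{proof}

\begin{remark}\label{rem:recover}
For \eqref{A} and piecewise Lipschitz $u_0$, an integration by parts in the terms $r=1,2$ gives
\[
\widetilde{u_0}(n)=\int_0^1\big[u_0(y)+u_0(0^+)+u_0(1^-)\big]\re^{-i\kappa_ny}\dd y+O(n^{-2}).
\]
The integral is the coefficient used in \cite[Theorem~2.1]{BFPS}. That theorem follows, with a remainder in $H^1_{\mathrm{loc}}(0,1)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

We reduce the theorem to a study of the series
\begin{equation}\label{F}
F(\zeta)=\sum_{n\ge1}\frac{\widehat\nu(n)}n\,\E\big(\xi Q(n)+n\zeta\big),\qquad\Im\zeta\ge0.
\end{equation}
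Here $\nu$ is a finite complex measure on $\T=\R/\Z$, the number $\xi$ is irrational, and $Q$ is a real polynomial of degree $d\in\{2,3\}$ with leading coefficient $\pm1$.

\begin{prop}\label{prop:red}
Let $u_0\in\BV[0,1]$ and let $t$ be non-resonant. There are series $F^\pm$ of the form \eqref{F}, both with the $d$ and $\xi$ of Section~\ref{sec:results}, such that
\[
\UR^\pm(\cdot,t)-\sum_{r=0}^2b_r^\pm\,\re^{i\theta^\pm\zeta_r}\,F^\pm\circ\zeta_r\in H^1(0,1).
\]
The polynomials $Q^\pm$ have rational coefficients if $d=2$ or $\theta/\pi\in\Q$. If $u_0$ is singular, at least one of the measures $\nu^\pm$ has an atom. If $u_0$ has finitely many jumps, both have finitely many atoms.
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the derivative of the extension of $u_0$ by zero. It is a finite measure on $[0,1]$, with masses $u_0(0^+)$ at $0$ and $-u_0(1^-)$ at $1$. Since $\zeta_r'=\alpha^r$, integration by parts gives
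\begin{equation}\label{parts}
\widetilde{u_0}(n)=\frac1{i\kappa_n}\sum_{r=0}^2\bar b_r\alpha^r\int_{[0,1]}\re^{-i\kappa_n\overline{\zeta_r(y)}}\dd\mathfrak m(y).
\end{equation}
For $\Im\zeta\ge0$, let $P_\zeta$ be the Poisson measure on $\T$, that is, the probability measure with $\widehat{P_\zeta}(n)=\E(-n\bar\zeta)$ for $n\ge0$. It is a point mass if $\zeta$ is real, and is absolutely continuous otherwise. Then
\begin{equation}\label{nu0}
\widetilde{u_0}(n)=\frac{\widehat{\nu_0}(n)}{2\pi in}+O(n^{-2}),\qquad
\nu_0=\sum_{r=0}^2\bar b_r\alpha^r\int\re^{-i\theta\overline{\zeta_r(y)}}P_{\zeta_r(y)}\dd\mathfrak m(y).
\end{equation}
By Lemma~\ref{lem:bessel}, the error $O(n^{-2})$ contributes an $H^1$ function to $\UR$.

The atoms of $\nu_0$ in $(0,1)$ are exactly the jump points of $u_0$. Collecting the masses at the endpoints, we find
\[
\nu_0\{0\}=u_0(0^+)\,\overline{(1+\alpha^2b_1)}-u_0(1^-)\,\overline{\re^{i\theta}(1+\alpha b_2)}=-[\mathbf u,v_2],
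\]
where $\mathbf u=(u_0(0^+),u_0(1^-))$ and $[\cdot,\cdot]$ is the form in Appendix~\ref{app:op}. By Lemma~\ref{lem:alg}, $\nu_0^+\{0\}$ and $\nu_0^-\{0\}$ both vanish only if $\mathbf u$ annihilates $L_2$. By Lemma~\ref{lem:normal}, this means $\mathbf u\in L_0$. So $\nu_0^\pm$ have the stated properties.

Now use \eqref{phase}. If $d=3$, take $Q^\pm(n)=n^3+\frac{3\theta^\pm}{2\pi}n^2$. If $d=2$, take $Q^\pm(n)=\pm n^2$, noting that $\tau$ and $\sigma^++\sigma^-$ are rational by \eqref{thetapm}. In both cases, $\re^{i\Lambda_nt}\E(-\xi Q(n))$ is the product of $\E(sn)$ and a periodic unimodular sequence. Multiplying $\widehat{\nu_0}/(2\pi i)$ by this product gives the coefficients of a finite combination $\nu$ of translates of $\nu_0$. Since $|\widehat\nu|=|\widehat{\nu_0}|/2\pi$, Wiener's theorem \eqref{wiener} shows that $\nu$ has an atom if $\nu_0$ does.
\end{proof}

Fix a smooth $\eta\ge0$, compactly supported in $(\frac12,2)$, with $\sum_{j\ge0}\eta(2^{-j}x)=1$ for $x\ge1$. Let $\Pi_M$ be the Fourier multiplier $\eta(n/M)$ on $\T$, and put $F_M=\Pi_MF$ for integers $M\ge1$. Then $F$ is the sum of the $F_M$ over dyadic $M$, and
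\begin{equation}\label{L2}
\|F_M\|_2\lesssim M^{-1/2}.
\end{equation}
Let $q_1<q_2<\cdots$ be the denominators of the convergents of $\xi$.

\begin{lemma}\label{lem:L4}
For all $M\ge1$ and all $q=q_j$,
\begin{equation}\label{L4}
\|F_M\|_4^4\lesssim\frac{(qM)^\eps}M\Big(\frac1q+\frac1M+\frac q{M^d}\Big).
\end{equation}
In particular, $\|F_M\|_4^4\lesssim M^{-2+\eps}$ for $M=q_j$. If $\mu<\infty$, then $\|F_M\|_4^4\lesssim M^{-1-\rho+\eps}$ for all $M$.
\end{lemma}

\begin{proof}
We have $F_M=\nu*K_M$, where
\[
K_M(x)=\sum_n\eta(n/M)\,n^{-1}\,\E(\xi Q(n)+nx).
\]
By partial summation, $\|F_M\|_4\lesssim M^{-1}\max_J\|S_J\|_4$, where $S_J=\sum_{n\in J}\E(\xi Q(n)+nx)$ and $J$ runs over the subintervals of $[1,2M]$.

Let $d=3$. By orthogonality,
\[
\|S_J\|_4^4=\sum_{|h|,|k|\le2M}\ \sum_n\E\big(\xi[Q(n+h+k)-Q(n+h)-Q(n+k)+Q(n)]\big),
\]
where $n$ runs over an interval of length at most $2M$. The phase is linear in $n$, with slope $\pm6hk\xi$. The terms with $hk=0$ contribute $O(M^2)$. By the divisor bound and \eqref{vaughan}, the others contribute at most a constant times
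\[
M^\eps\sum_{1\le m\le24M^2}\min\big(2M,|m\xi|_\T^{-1}\big)\lesssim(qM)^{2\eps}\Big(\frac{M^3}q+M^2+q\Big).
\]
Let $d=2$. Squaring out $S_J$ and using \eqref{vaughan},
\[
\|S_J\|_\infty^2\lesssim M+\sum_{1\le m\le4M}\min\big(2M,|m\xi|_\T^{-1}\big)\lesssim(qM)^\eps\Big(\frac{M^2}q+M+q\Big),
\]
while $\|S_J\|_4^4\le2M\|S_J\|_\infty^2$. This proves \eqref{L4}.

For the last claim, let $M$ be large and choose $q_j\le M^{d-1}<q_{j+1}$. Then $q_jM^{-d}\le M^{-1}$, and $q_j\gtrsim M^{(d-1)/(\mu-1+\eps)}$ by \eqref{mu}.
\end{proof}

The next lemma is the large sieve, with the proof of Gallagher \cite{Gal}. The intervals $J_j=[\frac jN,\frac{j+1}N]$ and the oscillation sums $V_N$ are as in Appendix~\ref{app:notation}.

\begin{lemma}\label{lem:sieve}
Let $f$ be a trigonometric polynomial of degree at most $M$, and let $p\in\{2,4\}$. Then
\[
\sum_{j=0}^{N-1}\sup_{J_j}|f|^p\lesssim(N+M)\|f\|_p^p .
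\]
In particular $\|f\|_\infty\lesssim M^{1/p}\|f\|_p$, and $V_N(f)\lesssim N^{1-1/p}M^{1/p}\|f\|_p$ for $M\ge N$.
\end{lemma}

\begin{proof}
We have $\sup_{J_j}|f|^p\le N\int_{J_j}|f|^p+p\int_{J_j}|f|^{p-1}|f'|$. Sum over $j$, and use H\"older's inequality and Bernstein's inequality $\|f'\|_p\le2\pi M\|f\|_p$. The two consequences follow by taking $N=1$, and by H\"older's inequality in $j$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\mu<\infty$. Then $F$ is H\"older continuous of every order $\gamma<\rho/4$ in the closed upper half-plane, and
\[
V_N(F)\lesssim N^{1/2}\log N\qquad(N\ge2).
\]
If in addition $\mu>d$ and $Q$ has rational coefficients, then there is $\gamma_0<\frac12$ such that $V_N(F)\lesssim N^{\gamma_0}$ along an infinite sequence of $N$. This sequence depends only on $\xi$ and $d$.
\end{prop}

\begin{proof}
In this proof $M$ is dyadic.

\underline{Step 1}: continuity. Let $0<\gamma<\rho/4$. Lemmas~\ref{lem:L4} and \ref{lem:sieve} give $|F_M|\lesssim M^{-\gamma}$ on $\R$, and so $|F_M'|\lesssim M^{1-\gamma}$. By the maximum principle, both bounds hold for $\Im\zeta\ge0$. Summing $\min(M^{-\gamma},M^{1-\gamma}|\zeta-\zeta'|)$ over $M$ proves the H\"older continuity. Moreover, with $K=1/\gamma$,
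\begin{equation}\label{tail}
\sum_{M>N^K}V_N(F_M)\le2N\sum_{M>N^K}\|F_M\|_\infty\lesssim1 .
\end{equation}

\underline{Step 2}: the general bound. If $M\le N$, then $V_N(F_M)\le\|F_M'\|_2\lesssim M^{1/2}$ by \eqref{L2}. If $M>N$, then \eqref{L2} and Lemma~\ref{lem:sieve} with $p=2$ give $V_N(F_M)\lesssim N^{1/2}$. There are $O(\log N)$ values $M\le N^K$. With \eqref{tail}, this gives $V_N(F)\lesssim N^{1/2}\log N$.

\underline{Step 3}: the exceptional scales. Let $d<\mu<\infty$. By \eqref{mu}, there are $\delta>0$ and infinitely many pairs $q=q_j$, $q_+=q_{j+1}$ such that
\[
q^{(d-1)(1+\delta)}\le q_+\le q^\mu .
\]
Fix $\delta_1>0$ with $(1+\delta)(1-d\delta_1)\ge1+3\delta_1$, and put
\[
N=\lfloor q^{1+\delta_1}\rfloor,\qquad M_1=q_+^{(1-\delta_1)/(d-1)}.
\]
We claim that $V_N(F_M)\lesssim q^{1/2+\eps}$ for all $M\le N^K$. By \eqref{tail}, this gives the result for any $\gamma_0\in(\frac1{2+2\delta_1},\frac12)$.

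Suppose first that $M_1<M\le N^K$. Then
\[
\frac1{q_+}+\frac1M+\frac{q_+}{M^d}\le3q_+^{-(1-d\delta_1)/(d-1)}\le3q^{-1-3\delta_1}.
\]
If $M\ge N$, use Lemma~\ref{lem:sieve} with $p=4$, and if $M<N$, use $V_N(F_M)\lesssim M\|F_M\|_4$. In both cases $V_N(F_M)\lesssim N^{3/4}M^{1/4}\|F_M\|_4$. So \eqref{L4}, applied with $q_+$, gives
\[
V_N(F_M)\lesssim N^{3/4}q^{-(1+3\delta_1)/4+\eps}\le q^{1/2+\eps}.
\]

Suppose now that $M\le M_1$. Write $\xi=a/q+\beta$ with $|\beta|\le(qq_+)^{-1}$, so that $|\beta|M^{d-1}\le1/N$. Let $R$ be a common denominator of the coefficients of $Q$. The sequence $\E(aQ(n)/q)$ has period $Rq$. Its discrete Fourier coefficients have $\ell^2$ norm $1$, hence $\ell^1$ norm at most $(Rq)^{1/2}$. Therefore $F_M=\nu'*Y$, where the measure $\nu'$ has total variation $O(q^{1/2})$ and
\[
Y(x)=\sum_ny_n\E(nx),\qquad y_n=\eta(n/M)\,n^{-1}\E(\beta Q(n)).
\]
It remains to show that $V_N(Y(\cdot-x_0))\lesssim1$, uniformly in $x_0$.

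Let $m=\min(M,N)$ and $Z=m(1-\E(x))Y$. Since $|y_n|\lesssim1/M$ and $|y_n-y_{n-1}|\lesssim1/(mM)$, we have
\[
\|Y\|_2+\|Z\|_2\lesssim M^{-1/2},\qquad|Y(x)|\le\frac{|Y(x)|+|Z(x)|}{1+m|x|_\T}.
\]
If $M\le N$, the Cauchy--Schwarz inequality gives $\|Y\|_1\lesssim1/M$, so $\|Y'\|_1\lesssim1$ by Bernstein's inequality. If $M>N$, Lemma~\ref{lem:sieve} gives
\[
\sum_j\sup_{J_j-x_0}(|Y|+|Z|)^2\lesssim1,\qquad\text{while}\qquad\sum_j\sup_{x\in J_j-x_0}(1+N|x|_\T)^{-2}\lesssim1 .
\]
By Cauchy--Schwarz, $\sum_j\sup_{J_j-x_0}|Y|\lesssim1$. This proves the claim.
\end{proof}

For the lower bounds we need every interval to receive a share of the energy of $F_N$.

\begin{lemma}\label{lem:mass}
Suppose that $\nu$ has an atom, and only finitely many if $d=2$. If $\chi\ge0$ is continuous on $\T$ and not identically zero, then
\[
\liminf_{N\to\infty}N\int_\T\chi|F_N|^2\dd x>0 .
\]
\end{lemma}

\begin{proof}
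By \eqref{wiener}, the continuous part of $\nu$ contributes $o(N^{-1/2})$ to $F_N$ in $L^2$. So we may assume that $\nu=\sum_jh_j\delta_{y_j}$, with distinct $y_j$ and $0<\sum|h_j|<\infty$. Put $\eta_1(x)=\eta(x)/x$. The $m$-th Fourier coefficient of $N|F_N|^2$ is
\begin{multline*}
\sum_{j,l}h_j\bar h_l\,\E(-my_j)\cdot\frac1N\sum_n\eta_1\Big(\frac{n+m}N\Big)\eta_1\Big(\frac nN\Big)\\
\times\E\big(\xi[Q(n+m)-Q(n)]+n(y_l-y_j)\big).
\end{multline*}
The averages over $n$ are uniformly bounded, so we may let $N\to\infty$ term by term.

If $m=0$, only $j=l$ survives, and the limit is $\|\eta_1\|_2^2\sum|h_j|^2>0$. If $m\ne0$ and $d=3$, the phase is quadratic in $n$ with irrational leading coefficient. The limit is then $0$, by Weyl's equidistribution theorem and partial summation. If $m\neq0$ and $d=2$, the phase is linear and the average converges. Its limit vanishes unless $\pm2m\xi\equiv y_j-y_l\pmod1$, where $\pm$ is the leading sign of $Q$. This holds for at most one $m$ for each of the finitely many pairs $(j,l)$.

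The measures $N|F_N|^2\dd x$ have bounded mass, so they converge weakly to $T\dd x$, where $T\ge0$ is a trigonometric polynomial with positive mean. Since $T$ has finitely many zeros, $\int\chi T>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We write $u$ for $u(\cdot,t)$.

\underline{Step 1}: upper bounds. Let $\mu<\infty$. Theorem~\ref{thm:rev} and Propositions~\ref{prop:red} and \ref{prop:upper} show that $u\in C^\gamma[0,1]$ for $\gamma<\rho/4$. The coefficients of $F^\pm$ are $O(1/n)$, so $|(F^\pm)'(\zeta)|\lesssim1/\Im\zeta$. For $r=1,2$, the bounded functions $F^\pm\circ\zeta_r$ thus have variation $O(\log N)$ on $[\frac1N,1-\frac1N]$. Functions in $H^1(0,1)$ have bounded variation. Hence
\[
V_N(u;I)\le V_N(u)\lesssim\log N+V_N(F^+)+V_N(F^-).
\]
By Proposition~\ref{prop:upper} and \eqref{box}, we obtain $\overline{\dim}_B\Gamma_I\le\frac32$, and also part d). This step does not require $u_0$ to be singular.

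\underline{Step 2}: localisation. Now $\mu$ is arbitrary. Replacing $u$ by $\bar u$ if necessary, assume that $\nu^+$ has an atom. Let $\chi\ge0$ be smooth, not identically zero, and compactly supported in the interior of $I$. The boundary layers are smooth on its support. So, as functions on $\T$,
\begin{equation}\label{loc}
f:=\chi\re^{-i\theta x}u=\chi F^++\chi_1H+f_1,
\end{equation}
where $\chi_1$ is smooth, $f_1\in H^1(\T)$, and $H=\overline{F^-}\in L^2(\T)$ has only negative frequencies.

The kernel of $\Pi_N$ has mean zero and is $O(N(1+N|y|_\T)^{-3})$. Also, $\|g(\cdot-y)-g\|_1\le(1+N|y|_\T)\,\omega_\T(g,1/N)$. It follows that, for $g\in L^1(\T)$ and smooth $\varphi$,
\[
\|\Pi_Ng\|_1\lesssim\omega_\T(g,1/N),\qquad\|\Pi_N(\varphi g)-\varphi\,\Pi_Ng\|_1\lesssim N^{-1}\|\varphi'\|_\infty\|g\|_1 .
\]
Apply $\Pi_N$ to \eqref{loc}. Since $\Pi_NH=0$, for large $N$ we get
\begin{equation}\label{transfer}
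\|\chi F_N^+\|_1\lesssim\omega_\T(f,1/N)+N^{-1}\lesssim\omega_I(u,1/N)+N^{-1}.
\end{equation}

\underline{Step 3}: lower bounds. By H\"older's inequality and Lemma~\ref{lem:mass}, for large $N$,
\[
\|\chi F_N^+\|_1\ge\Big(\int\chi|F_N^+|^2\Big)^{3/2}\Big(\int\chi|F_N^+|^4\Big)^{-1/2}\gtrsim N^{-3/2}\|F_N^+\|_4^{-2}.
\]
Lemma~\ref{lem:L4} and \eqref{transfer} then give
\[
\omega_I(u,1/N)\gtrsim N^{-1/2-\eps}
\]
for all large $N$ of the form $q_j$, and for all large $N$ if $\mu\le d$. This proves a). If $u$ is continuous, then $V_N(u;I)\ge\frac N2\,\omega_I(u,1/N)$. So \eqref{box} gives the lower bounds in b) and c).
\end{proof}

\section{Proofs of Theorems~\ref{thm:unb} and \ref{thm:dis}}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
Here $\kappa_n=\frac\pi3(6n-1)$ and $\UR^+=\UR^-$. By Theorem~\ref{thm:rev}, $u(\cdot,t)$ differs by a continuous function on $(0,1)$ from the $6$-periodic function
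\[
W_t(x)=2\Re\sum_{n\ge1}\widetilde{u_0}(n)\re^{i\kappa_n^3t+i\kappa_nx}.
\]

\underline{Step 1}: $W_0$ has a cusp. The measure $\mathfrak m$ in \eqref{parts} consists of finitely many point masses and a bounded density. Hence $\widetilde{u_0}(n)$ differs by a summable sequence from $(2\pi in)^{-1}\sum_jh_j\E(-ny_j)$, where $h_j\neq0$ are the masses of the atoms $y_j$ of $\nu_0$. There is at least one atom, since $u_0$ is singular and $\nu_0^+=\nu_0^-$.

Summing the logarithmic series, we see that $W_0$ is locally bounded outside the finite set $\Sigma=\{y_j+l:l\in\Z\}\subset\R/6\Z$. Near $y_j+l$,
\[
W_0(x)=\frac1\pi\Im\big(h_j\re^{i\theta(y_j+l)}\big)\log\frac1{|x-y_j-l|}+O(1).
\]
As $\re^{i\theta}$ is not real, the coefficient is non-zero for $l=0$ or for $l=1$. So $W_0$ has a logarithmic cusp at some $x_0\in\Sigma$.

\underline{Step 2}: spreading the cusp. Let $q\ge5$ be prime, $q\nmid a$, and $t=54a/(\pi^2q)$. Then $\re^{i\kappa_n^3t}=\E(am^3/q)$ with $m=6n-1$. The coefficients
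\[
D_k=\frac1q\sum_{m=0}^{q-1}\E\Big(\frac{am^3+km}q\Big)
\]
are real, because the phase is odd in $m$. Therefore
\[
W_t(x)=\sum_{k=0}^{q-1}D_kW_0(x-6k/q).
\]

We claim that $D_k\ne0$ for $1\le k<q$. A sum of $q$ roots of unity of order dividing the prime $q$ vanishes only if each root occurs once. So $D_k=0$ would make $m\mapsto am^3+km$ injective modulo $q$. But the non-degenerate form $a(m^2+mm'+m'^2)$ takes the value $-k$ modulo $q$ at least $q-1\ge4$ times, and at most twice with $m=m'$. A solution with $m\ne m'$ contradicts injectivity.

For all large primes $q$, no two distinct points of $\Sigma$ differ by a multiple of $6/q$. Then $W_t$ has a cusp at each point $x_0+6k/q$ with $1\le k<q$.

\underline{Step 3}: category. Let $I$ be an open interval with closure in $(0,1)$. By Step 2, the set of times at which $\|u(\cdot,t)\|_{L^\infty(I)}=\infty$ is dense. It is a $G_\delta$ set, because $t\mapsto u(\cdot,t)$ is continuous in $L^2$, which makes this norm lower semicontinuous in $t$. Intersect over the intervals with rational endpoints and apply Baire's theorem.
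\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dis}]
Now let $\kappa_n=\frac\pi b(n+\frac14)$. We use the following facts from \cite[Section~4 and Appendix~B]{BFPS}. The operator $\partial_x\operatorname{sgn}(x-b)\partial_x$ in \eqref{D} is self-adjoint with compact resolvent. Its large positive eigenvalues are $(\kappa_n+O(\re^{-cn}))^2$. The corresponding eigenfunctions satisfy $\|\phi_n\|_2^{-2}=\frac2b+O(n^{-1})$ and, uniformly in $x$,
\[
\phi_n(x)=O(\re^{-cn})+\begin{cases}\sin\kappa_nx&0\le x\le b,\\ 2^{-1/2}(-1)^n\re^{-\kappa_n(x-b)}&b\le x\le1.\end{cases}
\]
The normalised eigenfunctions with negative eigenvalues are exponentially small on $I$. By the eigenvalue equation, the estimates on $I$ also hold for derivatives.

With $\mathfrak m$ as before, integration by parts gives
\begin{multline*}
\kappa_n\langle u_0,\phi_n\rangle=\int_{[0,b]}\cos(\kappa_ny)\dd\mathfrak m(y)\\
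+\frac{(-1)^n}{\sqrt2}\int_{(b,1]}\re^{-\kappa_n(y-b)}\dd\mathfrak m(y)+O(n\re^{-cn}).
\end{multline*}
Put $X=x/(2b)$, so that $\re^{i\kappa_nx}=\E((n+\frac14)X)$. The first integral is the $n$-th Fourier coefficient of a measure on $\T$ with finitely many atoms. These include $\pm y/(2b)$ for each jump point $y\in(0,b)$. The second term is the $n$-th coefficient of a superposition of absolutely continuous Poisson measures. Also $\re^{i\kappa_n^2t}=\E(\xi(n+\frac14)^2)$. Hence, modulo $H^1(I)$,
\[
u(x,t)=\E(X/4)F(X)-\E(-X/4)F(-X),
\]
where $F$ has the form \eqref{F} with $Q(n)=(n+\frac14)^2$, and $\nu$ has a finite, non-empty set of atoms. Proposition~\ref{prop:upper} gives the upper bounds. The function $H(X)=F(-X)$ has only negative frequencies, so \eqref{loc} holds in the variable $X$, with $\theta=\frac\pi2$. Steps 2 and 3 in the proof of Theorem~\ref{thm:frac} give the lower bounds.
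\end{proof}

\section{Revival times and periodic problems}\label{sec:final}

The definition of weak revival in \cite{BFPS} allows any continuous remainder, so it does not separate a revival from a continuous fractal. The remainder in Theorem~\ref{thm:rev} suggests a stricter notion.

\begin{definition}[Revival form]
A function has \emph{revival form} on $I$ if, modulo $H^1(I)$, it is a finite sum of terms $\varphi g$ and $\varphi\mathcal Hg$, with $\varphi$ smooth and $g\in\BV(\T)$.
\end{definition}

\begin{prop}\label{prop:iff}
Let $u_0\in\BV[0,1]$ be singular, with finitely many jumps, and let $I\subset(0,1)$ be a closed interval of positive length. Then $\re^{itA}u_0$ has revival form on $I$ if and only if $t$ is resonant.
\end{prop}

\begin{proof}
At resonant times, use \eqref{revival} and \eqref{nu0}. Conversely, let $g\in\BV(\T)$. Then $\|\Pi_Mg\|_1\lesssim1/M$, and the same holds for negative frequencies. By Bernstein's inequality,
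\[
\omega_\T(\mathcal Hg,h)\lesssim\sum_{M\text{ dyadic}}\min(h,1/M)\lesssim h\log(1/h)
\]
for small $h$. So a function of revival form has $\omega_I=O(h\log(1/h))$. Theorem~\ref{thm:frac}~a) excludes this at non-resonant times.
\end{proof}

We end with two consequences for periodic problems.

\begin{prop}
Let $u$ solve the KdV equation $u_t+u_{xxx}+uu_x=0$ on $\T$, with a real datum $u_0\in\BV(\T)$ which has a jump. If $\pi^2t\notin\Q$, then a)--d) of Theorem~\ref{thm:frac} hold, with $d=3$ and $\theta=0$.
\end{prop}

\begin{proof}
Erdo\u{g}an and Tzirakis \cite{ET} proved that, for real $u_0\in H^r(\T)$ with $r\geq0$, the solution differs from a translate of the Airy evolution of $u_0$ by an element of $H^{r_1}(\T)$, for every $r_1<r+1$. Take $r=\frac14$ and $r_1=1$. The conclusions a)--d) are unaffected by adding an $H^1$ function.
\end{proof}

\begin{prop}
Let $P$ be a polynomial of degree at least $2$ with integer coefficients, and let $u_0\in\BV(\T)$ have a jump. For almost every $t$, the function $u=\sum_n\widehat{u_0}(n)\E(tP(n)+nx)$ is continuous, and $\Gamma_{[0,1]}$ has box dimension $\frac32$.
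\end{prop}

\begin{proof}
Up to a constant, $u=F^++\overline{F^-}$, where $F^\pm$ are given by \eqref{F} with $\xi=t$ and $Q^\pm(n)=\pm P(\pm n)$. For large $M$, $Q''$ has no zero in $[M/2,2M]$. The second difference of $Q$ in the proof of Lemma~\ref{lem:L4} then vanishes only when $hk=0$. Hence $\int_0^1\|K_M\|_4^4\dd t\lesssim M^{-2}$. By the Borel--Cantelli lemma, for almost every $t$ we have $\|F_M^\pm\|_4^4\lesssim M^{-2+\eps}$ for all dyadic $M$.

Steps 1 and 2 of Proposition~\ref{prop:upper} use only this bound and \eqref{L2}, and they give continuity and the upper bound. For the lower bound, apply Steps 2 and 3 of the proof of Theorem~\ref{thm:frac} with $\chi=1$ and dyadic $N$. For this $\chi$, the conclusion of Lemma~\ref{lem:mass} follows directly from \eqref{wiener}. Dyadic scales suffice to compute box dimensions.
\end{proof}

\appendix

\section{Notation}\label{app:notation}

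We write $X\lesssim Y$ for $X\le CY$. The constant may depend on the problem, the datum, $t$, $I$ and the arbitrarily small number $\eps>0$, but not on $n$, $M$, $N$ or $q$. The distance from $x$ to $\Z$ is $|x|_\T$.

\subsubsection*{Fourier series}
We put $\widehat\nu(n)=\int_\T\E(-ny)\dd\nu(y)$. The Hilbert transform $\mathcal H$ is the multiplier $-i\operatorname{sgn}n$. Wiener's theorem \cite[Section~I.7]{Katz} states that, for a finite measure $\nu$,
\begin{equation}\label{wiener}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N|\widehat\nu(n)|^2=\sum_{y\in\T}|\nu\{y\}|^2 .
\end{equation}
The usual proof, by dominated convergence, applies to these one-sided averages.

\subsubsection*{Oscillation and dimension}
Let
\[
\omega_I(f,h)=\sup_{0<y\le h}\int_{I\cap(I-y)}|f(x+y)-f(x)|\dd x,
\]
and define $\omega_\T$ in the same way, integrating over $\T$. With $J_j=[\frac jN,\frac{j+1}N]$, let
\[
V_N(f;I)=\sum_j\ \sup_{x,x'\in J_j\cap I}|f(x)-f(x')|,\qquad V_N(f)=V_N(f;[0,1]).
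\]
If $u$ is continuous on $I$, the number of mesh squares of side $1/N$ which meet $\Gamma_I$ is comparable to $N(1+V_N(u;I))$; see \cite[Proposition~11.1]{Falconer}. Thus
\begin{equation}\label{box}
\overline{\dim}_B\Gamma_I=1+\limsup_{N\to\infty}\frac{\log(1+V_N(u;I))}{\log N},
\end{equation}
and $\underline{\dim}_B\Gamma_I$ is given by the corresponding $\liminf$.

\subsubsection*{Diophantine approximation}
The convergents $a_j/q_j$ of $\xi$ satisfy $|\xi-a_j/q_j|\le(q_jq_{j+1})^{-1}$. The irrationality exponent is
\begin{equation}\label{mu}
\mu=1+\limsup_{j\to\infty}\frac{\log q_{j+1}}{\log q_j},
\end{equation}
and $\xi$ is a Liouville number if $\mu=\infty$. For $q=q_j$ and $X,Y\ge1$, \cite[Lemma~2.2]{Vaughan} gives
\begin{equation}\label{vaughan}
\sum_{1\le m\le X}\min\big(Y,|m\xi|_\T^{-1}\big)\lesssim\Big(\frac{XY}q+X+q\Big)\log(2Xq).
\end{equation}

\section{The spatial operators}\label{app:op}

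On $\C^2$, consider the non-degenerate Hermitian form
\[
[(x_0,x_1),(y_0,y_1)]=x_1\bar y_1-x_0\bar y_0 .
\]
The boundary values of $\phi\in H^3(0,1)$ form a vector $(p_0,p_1,p_2)\in(\C^2)^3$, where $p_j=(\phi^{(j)}(0),\phi^{(j)}(1))$. The self-adjoint realisations of $i\partial_x^3$ correspond to the three-dimensional subspaces $L\subset(\C^2)^3$ which are isotropic for the boundary form
\[
[p_2,p_0']-[p_1,p_1']+[p_0,p_2'];
\]
see \cite[Theorem~XII.4.30]{DS}. Their resolvents are compact, since their domains lie in $H^3(0,1)$.

\begin{lemma}\label{lem:normal}
Every self-adjoint set of boundary conditions is equivalent to one of type (I), (II) or (III). In each case, $L_0$ is the annihilator of $L_2$ with respect to $[\cdot,\cdot]$.
\end{lemma}

\begin{proof}
Apply Gaussian elimination to the three equations of $L$, starting with the second derivatives. This gives equations whose leading parts are linearly independent. Let $L_j$ be the common kernel of the leading parts of order $j$, so that $\sum_j\dim L_j=3$.

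For $\eps>0$, the space $\{(p_0,\eps p_1,\eps^2p_2):p\in L\}$ is isotropic, because the scaling multiplies the boundary form by $\eps^2$. Its equations, suitably normalised, converge to their leading parts as $\eps\to0$, and these have rank $3$. So the space converges to $L_0\oplus L_1\oplus L_2$, which is therefore isotropic. This means that $[L_1,L_1]=0$ and $[L_0,L_2]=0$.

It follows that $\dim L_1\le1$ and $\dim L_0+\dim L_2\le2$, and both must be equalities. Hence $L_1$ is spanned by $(1,w)$ with $|w|=1$, and $L_0$ is the annihilator of $L_2$. The cases $L_0=\{0\}$, $L_0=\C^2$ and $L_0=\C(a_0,a_1)$ are the types (I), (II) and (III).
\end{proof}

\end{document}
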